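\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}

\title{Classification of integrable planar homogeneous potentials\\ of degree $-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find all meromorphically integrable potentials $V=r^{-1}U(\theta)$ in the plane, where $U$ is an arbitrary meromorphic $2\pi$-periodic function or an arbitrary algebraic function of $e^{i\theta}$. They form three classical families. The list remains complete for potentials defined only in a narrow cone, provided that the cone contains a Darboux point or that the first integral is rational in the momenta. This settles the six cases left open by Combot and Koutschan, and proves Combot's conjecture that integrable potentials have no eigenvalues other than $-1$, $0$, $2$. The proof relies on the monodromy of the orbits escaping to infinity.
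\end{abstract}

\section{Introduction}

This article deals with the integrability of planar potentials of the form
\[ V(r,\theta)=r^{-1}U(\theta), \]
such as those of the anisotropic Kepler problem and of the collinear three body problem. Non-integrability is usually proved with the variational equations along a straight line orbit \cite{Zig,MR,MRS}. This method meets two difficulties. It leaves infinitely many admissible eigenvalues, each calling for its own higher order computation, and it has nothing to work on when no suitable straight line orbit exists. We avoid both by studying orbits near infinity. We first fix the definitions and recall what is known.

\begin{defi}
Let $\cS=\{(q_1,q_2,r)\in\C^3:\ r^2=q_1^2+q_2^2\}$ and $\cS^*=\cS\setminus\{r=0\}$. A \emph{cone} is a connected open subset of $\C^2\setminus\{0\}$ stable under multiplication by $\C^*$. Let $\Omega$ be a cone, a domain of $\cS$, or a covering of one of these, and let $V$ be meromorphic on $\Omega$ and homogeneous of degree $-1$. We consider
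\[ H=\tfrac12(p_1^2+p_2^2)-V,\qquad \dot q=p,\quad \dot p=\nabla V. \]
We say that $V$ is \emph{integrable on $\Omega$} if there is a first integral $I$, meromorphic on $\C^2\times\Omega$, with $dI\wedge dH\not\equiv0$.
\end{defi}

\begin{defi}
A point $c\neq0$ at which $V$ is holomorphic is a \emph{Darboux point} if $\nabla V(c)$ is a multiple of $c$. It is \emph{degenerate} if $\nabla V(c)=0$, and \emph{normalized} if $\nabla V(c)=-c$.
\end{defi}

Outside $r=0$, Darboux points correspond to the critical points of $U$. At a normalized one, the Hessian of $V$ has eigenvalues $2$ and $U''/U-1$. We will use the coordinates
\[ x=q_1+iq_2,\quad y=q_1-iq_2,\quad u=p_1+ip_2,\quad w=p_1-ip_2,\quad z=e^{i\theta}=r/y, \]
and write $U(\theta)=h(z)$. The equations of motion become
\[ \dot x=u,\quad \dot y=w,\quad \dot u=2V_y,\quad \dot w=2V_x,\qquad E:=2H=uw-2V. \]
The lines $x=0$ and $y=0$ are called \emph{isotropic}.

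\begin{rem}\label{rem:cover}
When $\theta$ is restricted to a small disc, the points $(r,\theta)$ with $r\in\C^*$ form a cone. If $V$ is integrable on a finite unramified covering of $\Omega$, then it is integrable on $\Omega$: one of the elementary symmetric functions of the branches of $I$ is independent of $H$. Our results on cones therefore apply to the potentials on algebraic surfaces considered in \cite{Com}.
\end{rem}

By \cite{MR}, the eigenvalues of an integrable potential at a normalized Darboux point have the form $\frac12(n-1)(n+2)$ with $n\in\mathbb N$. Combot and Koutschan computed the third order condition for all $n$ and deduced the following.

\begin{thm}[Combot, Koutschan \cite{CK}]\label{thm:CK}
Let $h$ be a polynomial of degree at most $3$. If $r^{-1}h(e^{i\theta})$ is integrable on $\cS$, then $h$ is one of $a$, $a+bz$, $az+bz^3$, $a+bz^2$, $a+bz^3$, $(a+bz)^3$, with $a,b\in\C$.
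\end{thm}

They left open the six cases
\begin{equation}\label{open}
h=z^2,\quad z^2-1,\quad z^3-1,\quad (z-1)^3,\quad (z-1)^2,\quad (z-1)^2(2z+1),
\end{equation}
the last two only on $\cS^*$. Combot \cite{Com} classified the integrable potentials having a normalized Darboux point with $r\ne0$ and eigenvalues in $\{-1,0,2\}$, and conjectured that no other eigenvalue occurs. Further necessary conditions for rational potentials were obtained in \cite{SP,BCS} from relations between eigenvalues, and in \cite{CMP} from degenerations to monomials in $x,y$. To our knowledge, no classification was available for polynomials $h$ of arbitrary degree.

\section{Main Results}

Consider the following families, where $a,b\in\C$:
\begin{align}
V&=\frac ar+\frac by=r^{-1}\big(a+be^{i\theta}\big),\tag{A}\\
V&=\frac ay+\frac{bx}{y^2}=r^{-1}\big(ae^{i\theta}+be^{3i\theta}\big),\tag{B}\\
V&=\frac a{q_1}+\frac b{q_2}.\tag{C}
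\end{align}
Membership in a family is always understood up to a change $\theta\mapsto\pm\theta+\theta_0$ with $\theta_0\in\C$. These potentials are known to be integrable \cite{Hie}. Differentiation shows that
\begin{equation}\label{integrals}
y\exp\Big(\frac{Ey-xw^2}{2b}\Big),\qquad w^2+\frac{4b}y,\qquad p_1^2-\frac{2a}{q_1}
\end{equation}
are respective first integrals. For (A) with $b=0$ one takes the angular momentum $L=q_1p_2-q_2p_1$.

\begin{thm}\label{thm:main}
Let $V=r^{-1}U(\theta)$, in one of the following settings.
\begin{enumerate}
\item[(i)] $U$ is meromorphic on $\C$ and $2\pi$-periodic, and $\Omega$ is $\cS^*$ minus the poles of $V$.
\item[(ii)] $U$ is an algebraic function of $z$, and $\Omega=\C^*\times\mathcal R$. Here $\mathcal R$ is the Riemann surface of $U$ minus any finite set containing the poles, the ramification points and the points over $z=0,\infty$.
\end{enumerate}
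Then $V$ is integrable on $\Omega$ if and only if it belongs to (A), (B) or (C).
\end{thm}

The next theorem makes no global assumption on the potential.

\begin{thm}\label{thm:local}
Let $V$ be holomorphic and integrable on a cone, with additional first integral $I$. Assume that the cone contains a Darboux point (possibly degenerate or isotropic), or that $I$ is rational in $p$. Then $V=a/r$, or $V$ belongs to (B) or (C).
\end{thm}

The definition of integrability in \cite{CK} requires $I$ to be meromorphic across $r=0$. In that setting the answer is as follows.

\begin{thm}\label{thm:S}
A potential of degree $-1$ meromorphic on $\cS$ is integrable on $\cS$ if and only if $V=a/r$, or $V$ belongs to (B) or (C).
\end{thm}

\begin{cor}
Let $h$ be a polynomial of any degree. Then $r^{-1}h(e^{i\theta})$ is integrable on $\cS^*$ if and only if $h=a+bz$ or $h=az+bz^3$. None of the cases \eqref{open} is integrable.
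\end{cor}

\begin{cor}[Combot's conjecture]
If $V$ is holomorphic and integrable on a cone, its eigenvalues at a normalized Darboux point with $r\ne0$ belong to $\{-1,0,2\}$.
\end{cor}

The first corollary is a case of Theorem~\ref{thm:main}. The second follows from Theorem~\ref{thm:local}, because $U''/U\in\{0,1,3\}$ at the non-degenerate Darboux points of the potentials listed there.

The proofs have two parts.
\begin{enumerate}
\item An orbit with limit velocity $p_\infty$ contains a term $\nabla V(p_\infty)\log t$, so turning around $t=\infty$ shifts the orbit. At a Darboux point the shift degenerates, which forces $I$ to be a function of $p_\infty$ (Section~\ref{sec:inf}). It follows that $V$ is rational (Section~\ref{sec:rat}), and its poles can then be determined (Section~\ref{sec:poles}).
\item If $I$ is not a function of $p_\infty$, it has a discrete group of periods. Orbits with large angular momentum produce too many periods, unless $U$ is very special (Sections~\ref{sec:noD} and~\ref{sec:end}).
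\end{enumerate}
Several ingredients are borrowed. The logarithmic term is due to Chazy \cite{Cha}, and Lemma~\ref{lem:nf} is a complex version of the normal form at infinity of Duignan, Moeckel, Montgomery and Yu \cite{DMMY}. The use of monodromy against first integrals is Ziglin's \cite{Zig}, and the expansion around free motion goes back to Bruns \cite{Bru}. At an isotropic pole we meet the monomial potentials and Lotka--Volterra systems of \cite{CMP}, although we do not use their classification.

\section{Monodromy at Infinity}\label{sec:inf}

We will need Levi's extension theorem in the following form \cite[Chapter 1]{Siu}. \emph{Let $Y$ be an irreducible hypersurface of a connected complex manifold. A meromorphic function on the complement of $Y$ which extends meromorphically near one point of $Y$ extends meromorphically to the whole manifold.}

\begin{rem}\label{rem:ext}
In particular, a first integral which is meromorphic outside a non-invariant irreducible hypersurface extends across it. Indeed, it extends in a flow box around a point where the flow is transverse.
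\end{rem}

\begin{lem}\label{lem:nf}
Let $X$ be a holomorphic vector field near $(\zeta_0,0,0)\in\C^d\times\C\times\C$, with coordinates $(\zeta,s,\epsilon)$. Denote by $O_k$ any element of the $k$-th power of the ideal $(s,\epsilon)$, and assume that
\[ X\zeta=O_1,\qquad Xs=-s+\chi(\zeta)\epsilon+O_2,\qquad X\epsilon=-\epsilon(1+O_1). \]
Then there are holomorphic coordinates $\zeta_\infty=\zeta+O_1$, $\alpha=s+O_2$, $\beta=\epsilon(1+O_1)$ such that
\[ X\zeta_\infty=0,\qquad X\alpha=-\alpha+\chi(\zeta_\infty)\beta,\qquad X\beta=-\beta. \]
Every first integral which is meromorphic for $\beta\neq0$ is invariant under
\begin{equation}\label{twist}
(\zeta_\infty,\alpha,\beta)\longmapsto(\zeta_\infty,\ \alpha+2\pi i\chi(\zeta_\infty)\beta,\ \beta).
\end{equation}
\end{lem}

\begin{proof}
Follow the flow for real time $t\geq0$. For a large constant $C$ and small initial data, $|s|+C|\epsilon|$ decreases at least as fast as $e^{-2t/3}$. Put
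\[ \zeta_\infty=\lim\zeta(t),\qquad \beta=\lim e^t\epsilon(t),\qquad \alpha=\lim\big(e^ts(t)-t\chi(\zeta_\infty)\beta\big). \]
The derivatives of $\zeta(t)$ and of $\log(e^t\epsilon(t))$ are $O(e^{-2t/3})$. The derivative of the last expression is then $O(e^{-t/3})$, and quadratic in the initial $(s,\epsilon)$. So the limits are uniform and have the announced form. Shifting $t$ gives the three equations. The map \eqref{twist} is the flow at time $2\pi i$.
\end{proof}

\begin{lem}\label{lem:vanish}
Let $I(\zeta,\alpha)$ be a meromorphic germ at $(\zeta_0,\alpha_0)$, and $\omega(\zeta)\not\equiv0$ a holomorphic germ with $\omega(\zeta_0)=0$. If $I(\zeta,\alpha+\omega(\zeta))=I(\zeta,\alpha)$, then $\partial_\alpha I=0$.
\end{lem}

\begin{proof}
Suppose not. Near a generic point of the hypersurface $\omega=0$, with reduced equation $\eta(\zeta)=0$, the function $I$ has no pole outside $\eta=0$, and $\partial_\alpha I=\eta^nJ$ with $n\in\Z$ and $J$ a holomorphic unit. For small $\eta\ne0$,
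\[ I(\zeta,\alpha+\omega)-I(\zeta,\alpha)=\eta^n\omega\int_0^1J(\zeta,\alpha+t\omega)\,dt\neq0.\qedhere \]
\end{proof}

Let $V$ be holomorphic on a cone, and choose a direction in the cone. Exchanging $x$ and $y$ if necessary, we may write it as $x/y=\sigma_0$. Put
\[ \sigma=\frac xy,\qquad 2V=\frac{f(\sigma)}y,\qquad s=\frac uw-\sigma,\qquad \epsilon=\frac1{yw^2},\qquad X=\frac yw\frac d{dt}. \]
The equations of motion give
\begin{equation}\label{chart}
X\sigma=s,\quad Xw=\epsilon f'w,\quad Xs=-s+\chi(\sigma)\epsilon-s\epsilon f',\quad X\epsilon=-\epsilon(1+2\epsilon f'),
\end{equation}
where $\chi=-f-2\sigma f'=2y(yV_y-xV_x)$. The zeros of $\chi$ are the directions of the Darboux points, and $\chi\equiv0$ only if $V=a/r$.

We apply Lemma~\ref{lem:nf} with $\zeta=(\sigma,\log w)$. Since the field does not depend on $\log w$, the functions $\sigma_\infty$, $w_\infty/w$, $\alpha$ and $\beta=1/(yw_\infty^2)$ are holomorphic in $(\sigma,s,\epsilon)$ alone. They give coordinates on the set where $w\in\C^*$, $\epsilon\neq0$, and $\sigma-\sigma_0,s,\epsilon$ are small. We call this set a \emph{chart at infinity}. The limit velocity $p_\infty$ has components $(u_\infty,w_\infty)=(\sigma_\infty w_\infty,w_\infty)$, and $H=\frac12p_\infty\cdot p_\infty$.

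\begin{defi}
A first integral $I$ is \emph{asymptotic} if $dI\wedge du_\infty\wedge dw_\infty=0$ on some chart at infinity.
\end{defi}

Since $XI=0$, this is equivalent to $\partial_\alpha I=0$. It is enough to check it on a non-empty open subset of the chart.

\begin{lem}\label{lem:asym}
Under the hypotheses of Theorem~\ref{thm:local}, either $V=a/r$ or $I$ is asymptotic.
\end{lem}

\begin{proof}
Assume $\chi\not\equiv0$. If there is a Darboux point, we centre the chart at its direction. The shift in \eqref{twist} vanishes for $\sigma_\infty=\sigma_0$, and Lemma~\ref{lem:vanish} applies.

If $I$ is rational in $p$, it is meromorphic in $(y,\sigma,1/w,s)$ near $1/w=0$, hence also in $(y,\sigma_\infty,1/w_\infty,\alpha)$. The shift $2\pi i\chi(\sigma_\infty)/(yw_\infty^2)$ vanishes for $1/w_\infty=0$, and Lemma~\ref{lem:vanish} applies again.
\end{proof}

Theorem~\ref{thm:local} is thus a consequence of the next statement, which is proved in Sections~\ref{sec:rat} and~\ref{sec:poles}.

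\begin{thm}\label{thm:core}
Let $V$ be holomorphic and integrable on a cone, with an asymptotic additional first integral. Then $V$ belongs to (B) or (C).
\end{thm}

\section{Rationality of the Potential}\label{sec:rat}

We assume the hypotheses of Theorem~\ref{thm:core} and put $K=\C(q,p)$. Expansion in powers of $\epsilon$ gives a convergent series
\[ p_\infty=\sum_{n\geq0}P_n(q,p),\qquad P_0=p, \]
where $P_n$ is homogeneous of degree $-n$ in $q$ and $1-2n$ in $p$. Since $p_\infty$ is conserved,
\begin{equation}\label{rec}
(\partial_qP_{n+1})\,p=-(\partial_pP_n)\nabla V,\qquad P_{n+1}(q,p)=\int_0^\infty\big((\partial_pP_n)\nabla V\big)(q+tp,p)\,dt,
\end{equation}
the integral being taken along the ray $tw/y>0$. Euler's relation gives $q\cdot\nabla V(q+tp)=-\frac d{dt}\big(tV(q+tp)\big)$. Hence
\begin{equation}\label{P1}
q\cdot P_1=-V(p),\qquad p\cdot P_1=-V(q).
\end{equation}
We introduce the matrix $B=-(\partial_pp_\infty)^{-1}\partial_qp_\infty$.

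\begin{lem}\label{lem:rat}
The potential $V$ is rational, and the entries of $B$ and of all the $P_n$ belong to $K$.
\end{lem}

\begin{proof}
The differentials $dH,dI$ span the same plane as $du_\infty,dw_\infty$. So
\[ B=-\big(\partial_p(H,I)\big)^{-1}\partial_q(H,I), \]
and $B$ extends meromorphically to all $p\in\C^2$. Fix $q$ with $\sigma$ close to $\sigma_0$. In the chart, $y^2wB$ is a holomorphic function of $(\sigma,s,\epsilon)$. Thus $B(q,\cdot)$ is holomorphic in $(1/w,u/w)$ near a point of the line at infinity of $\mathbb P^2$. By Levi's theorem it is meromorphic on $\mathbb P^2$, hence rational.

Write $B=\sum_{n\ge1}B_n$, with $B_n$ of degree $-n-1$ in $q$ and $1-2n$ in $p$. Each $B_n(q,\cdot)$ is rational. Applying the identity $\partial_qp_\infty=-(\partial_pp_\infty)B$ to the vector $q$ gives
\[ nP_n=\sum_{k=0}^{n-1}(\partial_pP_k)B_{n-k}\,q. \]
So each $P_n(q,\cdot)$ is rational. By \eqref{P1}, $V$ is rational.

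Let $\lambda$ run over linear forms defining the polar lines of $V$. We show by induction that $P_n$ has entries in $K$, with denominators which are products of the $\lambda(q)$, the $\lambda(p)$ and $L$. The integrand in \eqref{rec} is then rational in $t$. Since $L$ is constant along the line, its poles are among the $t_\lambda=-\lambda(q)/\lambda(p)$. By partial fractions, $P_{n+1}$ is a rational function of the required type plus $\sum c_\lambda\log(-t_\lambda)$, with $c_\lambda\in K^2$. As $P_{n+1}(q,\cdot)$ has no monodromy around $\lambda(p)=0$, each $c_\lambda$ is zero. This completes the induction, and shows that the $B_n$ have entries in $K$.

By Kronecker's criterion, a power series $\sum a_nt^n$ over a field is rational if and only if $\det(a_{k+l})_{0\le k,l\le N}=0$ for all large $N$. Consider one entry of
\[ \sum B_n(q,p)t^n=t^{1/2}B(q,t^{-1/2}p)=t^{-1}B(q/t,p). \]
By the second expression, it is rational in $t$ for each fixed $(q,p)$. Choose $(q,p)$ outside the zeros and poles of the countably many Hankel determinants which are non-zero in $K$. The criterion shows that only finitely many of them are non-zero, so the series belongs to $K(t)$. The third expression then shows that $B$ is rational.
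\end{proof}

The function $p_\infty$ itself need not be algebraic a priori. We will use rationality through the two following facts.

\begin{lem}\label{lem:tools}
\begin{enumerate}
\item[(a)] Let $\kappa$ be a function of $p_\infty$, and let $Y_1,Y_2$ be rational vector fields with $Y_1H=Y_2H=0$ and $Y_2\kappa\not\equiv0$. Then $Y_1\kappa/Y_2\kappa\in K$.
\item[(b)] Let $k$ be a field. If the expansion of $F\in k(\delta,g)$ in powers of $g$ lies in $k[[\delta,g]]$, then the series $F|_{\delta=0}$ is rational in $g$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $d\kappa=\partial_p\kappa\cdot(dp-B\,dq)$ and $dH=p\cdot(dp-B\,dq)$. So $(dp-B\,dq)(Y_j)=c_j\,(-p_2,p_1)$ with $c_j\in K$, and $Y_1\kappa/Y_2\kappa=c_1/c_2$.

(b) Write $DF=N$ with coprime polynomials $D,N$. If $\delta$ divided $D$, it would divide $N$. So $D|_{\delta=0}\neq0$, and we may set $\delta=0$.
\end{proof}

\section{Application at the Poles}\label{sec:poles}

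We keep the hypotheses of Theorem~\ref{thm:core}. The $P_n$ are now rational, so we can expand them near any polar line of $V$, treating $\sum P_n$ as a formal series. Multiplying $V$ by a non-zero constant affects neither the hypotheses nor the conclusions.

\begin{lem}\label{lem:noniso}
Suppose that $V$ has a pole along $q_1=0$. Then $V=c/q_1+W$, where $c\in\C^*$ and $W$ is even in $q_1$ and has no pole along $q_1=0$.
\end{lem}

\begin{proof}
Let $m$ be the order of the pole. We use the birational coordinates $(\delta,g,p)$, where
\[ \delta=q_1/q_2,\qquad g=q_2^{m-1}/q_1^m. \]
After normalization, $V=g\,v(\delta)$ with $v(0)=1$. The derivation $p\cdot\nabla_q$ raises the order of a pole along $q_1=0$ by exactly one. By \eqref{rec} and induction, $P_n$ has a pole of order at most $mn$. Since $1/q_2=g\delta^m$, homogeneity shows that the second component $\kappa$ of $p_\infty$ lies in $\C(p)[[\delta,g]]$. It is annihilated by $Y=q_1\,d/dt$, and
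\begin{gather*}
Y\delta=\delta(p_1-\delta p_2),\qquad Yg=g\big((m-1)\delta p_2-mp_1\big),\\
Yp_1=g(\delta v'-mv),\qquad Yp_2=\delta g\big((m-1)v-\delta v'\big).
\end{gather*}
At $\delta=0$, the field $Y$ reduces to $-mgD$ with $D=p_1\partial_g+\partial_{p_1}$. A series of $\C(p)[[g]]$ annihilated by $D$ is determined by its constant term. Therefore $\kappa=p_2+\delta\kappa^1+O(\delta^2)$, and the terms of order $\delta$ give
\begin{equation}\label{k1}
p_1\kappa^1-mgD\kappa^1+(m-1)g=0.
\end{equation}
The fields $Y_1=\partial_\delta+(gv'/p_1)\partial_{p_1}$ and $Y_2=\partial_{p_2}-(p_2/p_1)\partial_{p_1}$ annihilate $H$. The quotient $Y_1\kappa/Y_2\kappa$ lies in $\C(p)[[\delta,g]]$ and equals $\kappa^1$ at $\delta=0$. By Lemma~\ref{lem:tools}, $\kappa^1$ is rational.

Suppose $m\geq2$. Fix a generic $p_2$ and restrict $\kappa^1$ to a generic parabola $p_1^2-2g=k^2$. We get a rational function $R(p_1)$ with
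\[ m(p_1^2-k^2)R'-2p_1R=(m-1)(p_1^2-k^2). \]
A pole of order $d$ could only lie at $\pm k$, where it would give a pole on the left because $md+1\neq0$. So $R$ is a non-zero polynomial. It vanishes at $\pm k$, so its degree $d$ is at least $2$. As $md\ne2$, the left side has degree $d+1\geq3$, which is impossible.

Hence $m=1$ and $V=1/q_1+W$, with $W$ regular along $q_1=0$. By \eqref{P1}, the second component of $P_1$ is $(p_1W(p)-q_1W(q))/L$. At $q_1=0$ this is $-W(p)/q_2$, so $\kappa^1=-gW(p)+O(g^2)$. Equation \eqref{k1} reads $D(\kappa^1/g)=0$, and therefore
\[ \kappa^1=-g\,W\Big(\sqrt{p_1^2-2g},\ p_2\Big). \]
This is rational only if $W$ is even in its first argument.
\end{proof}

\begin{lem}\label{lem:iso}
If $V$ has a pole along $y=0$, then $V=a/y+bx/y^2$.
\end{lem}

\begin{proof}
Let $j+1$ be the order of the pole. After normalization,
\[ 2V=x^jy^{-j-1}v(\delta),\qquad \delta=y/x,\qquad v=1+v_1\delta+\cdots. \]
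We use the coordinates $(x,y,w,E)$, so that $u=(E+2V)/w$. Expand $\Lambda=\log w_\infty=\sum\Lambda_n$, where $\Lambda_0=\log w$ and, for $n\geq1$, $\Lambda_n$ is rational and homogeneous of degree $-n$ in $(x,y)$. Conservation of $\Lambda$ gives
\begin{equation}\label{rec2}
\Big(w\partial_y+\frac Ew\partial_x\Big)\Lambda_{n+1}=-\Big(\frac{2V}w\partial_x+2V_x\partial_w\Big)\Lambda_n.
\end{equation}
By induction, $\Lambda_n$ has a pole of order at most $jn$ along $y=0$. Writing $V$ as a function of $(x,y)$, we get from \eqref{P1}
\begin{equation}\label{L1}
\Lambda_1=\frac{2\big(yV(x,y)-wV(E/w,w)\big)}{xw^2-yE}.
\end{equation}

\emph{The case $j=0$.} Write $2V=1/y+2W$, with $W$ regular along $y=0$. Then $\Lambda_1$ is regular there, with value $-2W(E/w,w)/(xw)$. For $n=1$, the right side of \eqref{rec2} has a simple pole unless $W=0$. The left side is regular, so $W=0$.

\emph{The equation for $j\geq1$.} Put $\gamma=x^{j-1}/(y^jw^2)$ and use the birational coordinates $(\delta,\gamma,w,E)$. Since $1/x=\delta^j\gamma w^2$, we have $\Lambda-\log w\in\gamma\,\C(w,E)[[\delta,\gamma]]$. With $\mu=\gamma v+\delta E/w^2$ and $\mu^*=\gamma(jv-\delta v')$, the field $X$ is given by
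\[ Xw=\mu^*w,\qquad X\delta=\delta(1-\mu),\qquad X\gamma=\gamma\big((j-1)\mu-j-2\mu^*\big). \]
Write $\Lambda=\Lambda^0+\delta\Lambda^1+O(\delta^2)$. At $\delta=0$, the field is $X^0=j\gamma w\partial_w-\gamma(j+(j+1)\gamma)\partial_\gamma$. The equation $X^0\Lambda^0=0$ and the value at $\gamma=0$ determine
\[ \Lambda^0=\log w+\frac j{j+1}\log\Big(1+\frac{j+1}j\gamma\Big). \]
The terms of order $\delta$ give
\begin{equation}\label{Lone}
(X^0+1-\gamma)\Lambda^1=-(j-1)\gamma\left(v_1+\frac{j\,(E/w^2-v_1\gamma)}{j+(j+1)\gamma}\right).
\end{equation}
Lemma~\ref{lem:tools}, applied with $Y_1=\partial_\delta$ and $Y_2=w\partial_w$, shows that $\Lambda^1$ is rational. Note also that $X^0+1-\gamma$ maps $c(w,E)\gamma^n$ to $(1-nj)c\,\gamma^n+O(\gamma^{n+1})$.

\emph{The case $j\geq2$.} Here $1-nj$ never vanishes, so this operator is bijective on power series in $\gamma$. Differentiating \eqref{Lone} in $E$, we find that $\partial_E\Lambda^1=w^{-2}R(\gamma)$, where $R$ is the power series solution of
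\[ \gamma\big(j+(j+1)\gamma\big)R'+\big((2j+1)\gamma-1\big)R=\frac{j(j-1)\gamma}{j+(j+1)\gamma}. \]
It is rational and $R(0)=0$. Its only possible pole is $\gamma_*=-j/(j+1)$. A pole of order $d$ there gives a pole of the same order on the left, because $jd-1-j(2j+1)/(j+1)\neq0$. So $d=1$. If $R$ has degree $d'$ at infinity, the left side has degree $d'+1$, because $(j+1)d'+2j+1\neq0$. So $d'=-1$. Thus $R=C/(\gamma-\gamma_*)$ with $C\neq0$, which contradicts $R(0)=0$.

\emph{The case $j=1$.} Write $2V=x/y^2+v_1/y+2W$, with $W$ regular along $y=0$. By \eqref{L1}, $\Lambda^1=-2\gamma wW(E/w,w)+O(\gamma^2)$. Equation \eqref{Lone} is now homogeneous, and a solution is determined by its coefficient of $\gamma$. Substitution shows that this solution is
\[ \Lambda^1=-\frac{2\gamma w^3}{\hat w^2}\,W\Big(\frac E{\hat w},\hat w\Big),\qquad \hat w=w\sqrt{1+2\gamma}. \]
Since $W$ is homogeneous of degree $-1$, this expression is odd in $\hat w$. It is rational in $\gamma$ only if $W=0$.
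\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:core} and \ref{thm:local}]
If $V$ has an isotropic pole, it belongs to (B) by Lemma~\ref{lem:iso}. Otherwise each polar line can be brought to $q_1=0$ by a rotation. By Lemma~\ref{lem:noniso}, each pole $\theta_0$ of $U$ is then simple, and if $c_0$ is its residue, $U-c_0/\sin(\theta-\theta_0)$ is invariant under $\theta\mapsto2\theta_0-\theta$. So if $\theta_1\notin\theta_0+\pi\Z$ is a pole with residue $c_1$, then $2\theta_0-\theta_1$ is a pole with residue $-c_1$.

Let $\theta_0$ and $\theta_0+d$ be poles, with $d\notin\pi\Z$. By successive reflections, all the points $\theta_0+nd$ are poles, and their residues satisfy $c_{n+2}=-c_n$. In particular $c_4=c_0$. If $2d\notin\pi\Z$, the reflection in $\theta_0+2d$ gives $c_4=-c_0$, which is absurd. So any two polar lines are orthogonal.

After a rotation, the poles of $V$ are simple and lie on $q_1q_2=0$. A homogeneous rational function of degree $-1$ without poles is zero, so $V$ belongs to (C). This proves Theorem~\ref{thm:core}, and Theorem~\ref{thm:local} follows by Lemma~\ref{lem:asym}.
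\end{proof}

\section{Potentials without Darboux Points}\label{sec:noD}

Throughout this section, $U$ and $\Omega$ are as in Theorem~\ref{thm:main}. We assume that $U'$ does not vanish on $\Omega$, and that $I$ is a first integral which is not asymptotic.

Fix a chart at infinity around a direction $\theta=\psi_0$. The scaling $(q,p)\mapsto(\lambda^{-2}q,\lambda p)$ permutes the orbits. After composing $I$ with a generic scaling, we may assume that $I$ is meromorphic, with $\partial_\alpha I\not\equiv0$, on the part of the level $H=\frac12$ where
\[ p_\infty=(\cos\phi,\sin\phi),\qquad \phi\in\Delta. \]
Here $\Delta$ is a small disc centred at $\psi_0$, which we shrink when needed. We stay on this level from now on. In the chart, $\chi=2ie^{-i\phi}U'(\phi)\ne0$, and
\[ \tau=\frac\alpha{\chi\beta}+\log\beta \]
is a first integral. For every $(\phi,\tau)\in\Delta\times\C$, the orbit $\beta=e^{-t}$, $\alpha=\chi(\tau+t)e^{-t}$ lies in the chart when $\operatorname{Re}t$ is large and $\operatorname{Im}t$ is bounded. So $I=G(\phi,\tau)$, where $G$ is meromorphic on $\Delta\times\C$ and $2\pi i$-periodic in $\tau$. Since $\partial_\tau G\not\equiv0$, the group
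\[ \Pi=\{c\in\C:\ G(\phi,\tau+c)\equiv G(\phi,\tau)\} \]
is discrete.

\begin{lem}\label{lem:period}
Let $T_n$ be holomorphic maps on an open subset of $\Delta\times\C$, with $G\circ T_n=G$. If they converge locally uniformly to $(\phi,\tau)\mapsto(\phi,\tau+\omega(\phi))$, then $\omega$ is a constant belonging to $\Pi$.
\end{lem}

\begin{proof}
In the limit, $G(\phi,\tau+\omega(\phi))=G(\phi,\tau)$. If $\omega$ is not constant, then $\omega(\phi)/2\pi i$ is real and irrational for uncountably many $\phi$. For these values the periods of $G(\phi,\cdot)$ are not discrete, so $\partial_\tau G(\phi,\cdot)=0$. This forces $\partial_\tau G\equiv0$.
\end{proof}

We produce such maps from orbits with large angular momentum. Write $p=v(\cos\psi,\sin\psi)$, so that $v^2=1+2U/r$ and $L=rv\sin(\psi-\theta)$. When $\sin(\psi-\theta)\neq0$ and $L$ is large, these relations determine $r$ and $v=1+O(L^{-1})$. Here and below, $O(L^{-k})$ stands for $L^{-k}$ times a function holomorphic in $1/L$ and in the angles. With $\theta$ as the time,
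\begin{equation}\label{large}
\frac{d\psi}{d\theta}=\frac{\partial_\theta\big(U(\theta)\cos(\psi-\theta)\big)}{vL},\qquad \frac{dL}{d\theta}=\frac{U'(\theta)}{v\sin(\psi-\theta)}.
\end{equation}
Along a fixed path avoiding $\psi+\pi\Z$ and the singularities of $U$, the angle $\psi$ changes by $O(L^{-1})$, and $L$ changes by $O(1)$.

Let $\Sigma$ be the section $\theta=\theta_*$, where $\theta_*$ is close to $\psi_0$ but outside $\bar\Delta$, with $\psi$ near $\psi_0$ and $L$ large. On $\Sigma$, the function $\epsilon L$ is a holomorphic unit in $(\psi,1/L)$. By \eqref{chart}, $\alpha=s$ on $\epsilon=0$. Hence $\alpha/\beta=w(uy-xw)+O(1)=2ie^{-i\psi}L+O(1)$, and
\begin{equation}\label{tau}
\phi=\psi+O(L^{-1}),\qquad \tau=\frac L{U'(\phi)}-\log L+O(1).
\end{equation}
For a large integer $N$, let $Q_N(\phi,\tau)$ be the point of $\Sigma$ with coordinates $(\phi,\tau+2\pi iN)$. At this point $L\sim2\pi iNU'(\phi)$ and $I=G(\phi,\tau)$.

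\begin{lem}\label{lem:odd}
The function $U'$ is single-valued, and $U'(\theta+\pi)=-U'(\theta)$.
\end{lem}

\begin{proof}
Take $\psi_0$ generic, and let $U^*$ be the continuation of $U$ along a path from $\psi_0$ to $\psi_0+n\pi$, with $n\in\Z$. We must show that
\[ \rho(\phi)=(-1)^n\,\frac{(U^*)'(\phi+n\pi)}{U'(\phi)} \]
is equal to $1$. Transport $\Sigma$ along this path, slightly deformed, into the chart at infinity at its end. If $n$ is odd, compose with $p\mapsto-p$, which permutes the orbits. This chart gives new coordinates $(\phi^*,\tau^*)$ on $\Sigma$, and $I$ is $2\pi i$-periodic in $\tau^*$. Formula \eqref{tau} applies with $(\psi+n\pi,(-1)^nL)$ in place of $(\psi,L)$, so that
\[ \phi^*=\phi+n\pi+O(L^{-1}),\qquad \tau=\rho(\phi)\tau^*+(\rho(\phi)-1)\log L+O(1). \]

Start from $Q_N(\phi,\tau)$, add $2\pi i$ to $\tau^*$ keeping $\phi^*$ fixed, and let $N\to\infty$. Then $L$ changes by a bounded amount, $\phi$ by a quantity of order $N^{-2}$, and $\tau$ by $2\pi i\rho(\phi)+o(1)$. By Lemma~\ref{lem:period}, $\rho$ is a non-zero constant and $2\pi i\rho\in\Pi$.

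Now add $2\pi i\lfloor tN\rfloor$ to $\tau^*$ instead, with $t>0$ small. Then $L$ is multiplied by $1+t\rho+o(1)$ and $\phi$ changes by $o(1)$. Modulo $\Pi$, $\tau$ changes by $(\rho-1)\log(1+t\rho)+o(1)$. So $(\rho-1)\log(1+t\rho)\in\Pi$ for all small $t>0$. As $\Pi$ is discrete, $\rho=1$.
\end{proof}

\begin{lem}\label{lem:nopole}
In setting (i), $U$ has no pole.
\end{lem}

\begin{proof}
Let $\theta_1$ be a pole, and take $\psi_0\notin\theta_1+\pi\Z$. Consider a loop which goes from $\theta_*$ towards $\theta_1$, turns once around $\theta_1$ on a small circle, and comes back the same way. By \eqref{large}, the return map of $\Sigma$ changes $\psi$ by $O(L^{-2})$, and $L$ by $\omega(\psi)+O(L^{-1})$, where
\[ \omega(\psi)=2\pi i\operatorname*{Res}_{\theta=\theta_1}\frac{U'(\theta)}{\sin(\psi-\theta)}. \]
By \eqref{tau}, it changes $\tau$ by $\omega(\phi)/U'(\phi)+O(L^{-1})$. Applying it at the points $Q_N$, we see from Lemma~\ref{lem:period} that $\omega/U'$ is constant.

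The function $\omega$ is a non-zero linear combination of derivatives of $1/\sin(\psi-\theta_1)$ of positive order. Therefore
\[ U=a+P(t)\sqrt{1+t^2},\qquad t=\cot(\theta-\theta_1), \]
for a polynomial $P\neq0$. We have $dU/dt=R(t)/\sqrt{1+t^2}$, with $R=(1+t^2)P'+tP\neq0$. Every $t\ne\pm i$ is a value of the cotangent and $U'$ has no zero, so $R=C(1+it)^k(1-it)^l$ with $C\ne0$. The integral of $R/\sqrt{1+t^2}$ from $-i$ to $i$ is zero, because $P\sqrt{1+t^2}$ vanishes at both ends. But it also equals
\[ iC\int_{-1}^1(1-t)^{k-1/2}(1+t)^{l-1/2}\,dt\neq0.\qedhere \]
\end{proof}

For essential singularities we use the theorem of Wiman and Valiron \cite{Hay}. \emph{Let $F_+$ be a transcendental entire function with maximum modulus $M$. There are points $z_n\to\infty$ and numbers $\nu_n\to+\infty$ such that $|F_+(z_n)|=M(|z_n|)$ and $F_+(z_ne^{t/\nu_n})/F_+(z_n)\to e^t$, locally uniformly in $t\in\C$.}

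\begin{lem}\label{lem:wall}
In setting (i), $h$ is a Laurent polynomial.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:nopole}, $h$ is holomorphic on $\C^*$. Suppose that it has an essential singularity. Changing $\theta$ into $-\theta$ if necessary, we may assume that it is at $\infty$. Write $F=h/z=F_++O(1/z)$, with $F_+$ entire and transcendental. Take $z_n,\nu_n$ as above and put $N_n=M(|z_n|)$. Passing to a subsequence, we may assume that $F(z_n)/N_n$ has a limit $c$, with $|c|=1$. Since $\log M$ is convex in $\log|z|$, the function $M(t)t^{-k}$ is eventually increasing for every $k$. Hence
\begin{equation}\label{small}
\int_1^{|z_n|}M(t)\,\frac{dt}t=o(N_n).
\end{equation}

\emph{Step 1: transport to $z_n$.} Put $A=q\cdot p$. On our level,
\[ L^2=r^2+2Ur-A^2,\qquad \frac{dr}{d\theta}=\frac{rA}L,\qquad \frac{dA}{d\theta}=\frac{r(r+U)}L. \]
With $x=rz$ and $W=(x^2z^{-2}+2xF)/A^2$, on the branch $L=iA\sqrt{1-W}$, this becomes
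\begin{equation}\label{wall}
\frac{d\log x}{d\log z}=1-\frac1{\sqrt{1-W}},\qquad \frac{d\log A}{d\log z}=-\frac{x^2z^{-2}+xF}{A^2\sqrt{1-W}}.
\end{equation}
For free motion we have $r=L/\sin(\psi-\theta)$ and $A=L\cot(\psi-\theta)$. This lies on the chosen branch for large $z$, and $(x,A)\to(-2iLe^{i\psi},-iL)$ as $z\to\infty$.

Denote by $\hat x,\hat A,\hat L,\hat\tau$ the variables divided by $N_n$. We let $(\psi,\hat L)$ vary in a small neighbourhood of $(\psi_0,2\pi ik_0U'(\psi_0))$. The constant $k_0>0$ is so large that $4|e^{i\psi}/\hat L|<1/10$ there. Follow the orbits from $\Sigma$ to a large fixed circle $|z|=R$ along a path of bounded length, and then radially to $z_n$.

On the first part, $(\psi,\hat L)$ changes by $o(1)$, by \eqref{large}. On the second part, $|W|\le\frac12$ as long as $(\hat x,\hat A)$ stays near its initial value. The right sides of \eqref{wall} then differ by $O(M(|z|)/N_n)$ from those of free motion, which are $O(|z|^{-2})$. By \eqref{small} and Gronwall's inequality, the orbits reach $z_n$, and the transport maps converge uniformly to
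\begin{equation}\label{transport}
(\psi,\hat L)\longmapsto(\hat x,\hat A)=(-2i\hat Le^{i\psi},\,-i\hat L).
\end{equation}

\emph{Step 2: a loop near $z_n$.} Put $z=z_ne^{t/\nu_n}$. For bounded $t$, the function $W$ tends to $be^t$, where $b=2c\hat x/\hat A^2\neq0$. In the time $t$, the right sides of \eqref{wall} are divided by $\nu_n$. Let $\Gamma$ be a loop based at $t=0$ which surrounds two consecutive roots of $be^t=1$, and no other. The square root returns to its initial branch along $\Gamma$, and
\[ \oint_\Gamma\frac{dt}{\sqrt{1-be^t}}=\pm2\int_0^{2\pi}\frac{i\,dt}{\sqrt{1-e^{it}}}=\pm4\pi i,\qquad \oint_\Gamma\frac{be^t\,dt}{\sqrt{1-be^t}}=0. \]
So the return map along $\Gamma$ changes $(\log\hat x,\log\hat A)$ by $\nu_n^{-1}(\pm4\pi i,0)+o(\nu_n^{-1})$. Carry it back to $\Sigma$ by Step 1. By \eqref{transport}, we obtain a map which preserves $I$ and changes $(\psi,\hat L)$ by $\nu_n^{-1}(\pm4\pi,0)+o(\nu_n^{-1})$, uniformly. Orient $\Gamma$ so that the sign is $+$.

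\emph{Step 3: too many periods.} Fix a small $d>0$, and let $\mu_n$ be the $\lfloor d\nu_n/4\pi\rfloor$-th iterate of this map. It converges to $(\psi,\hat L)\mapsto(\psi+d,\hat L)$. By \eqref{tau}, in the coordinates $(\phi,\hat\tau)$,
\[ \mu_n\longrightarrow\mu:\ (\phi,\hat\tau)\longmapsto\Big(\phi+d,\ \frac{U'(\phi)}{U'(\phi+d)}\,\hat\tau\Big), \]
and the derivatives converge too. The translation $T:\hat\tau\mapsto\hat\tau+2\pi i/N_n$ preserves $I$, and so does $\mu_n^{-1}T\mu_n$. The latter moves $(\phi,\hat\tau)$ by $N_n^{-1}\big((d\mu)^{-1}(0,2\pi i)+o(1)\big)$. It therefore changes $\phi$ by $o(1)$, and $\tau$ by $2\pi iU'(\phi+d)/U'(\phi)+o(1)$.

Apply it at the points $Q_N$ with $N=\lfloor k_0N_n\rfloor$. Lemma~\ref{lem:period} gives $2\pi iU'(\phi+d)/U'(\phi)\in\Pi$ for all small $d>0$. Since $\Pi$ is discrete, $U'$ is constant. As $U'\neq0$, this contradicts Lemma~\ref{lem:odd}.
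\end{proof}

\section{Remaining Cases and Conclusion}\label{sec:end}

The functions $h=a+bz^m$ remain. For these, the role of a Darboux point is played by $z=0$.

\begin{lem}\label{lem:zero}
Let $h=a+bz^m$ with $ab\ne0$ and $m\geq2$. Then every first integral meromorphic on $\C^2\times\cS^*$ is asymptotic.
\end{lem}

\begin{proof}
Put $\tilde\epsilon=1/(xw^2)$ and $1+\tilde s=Ey\tilde\epsilon$. Using $x=z^2y$ and $V=h/(zy)$, we find
\begin{equation}\label{LC}
Xz=\tfrac12z\tilde s+\tilde\epsilon h,\qquad X\tilde s=-(1+\tilde s)(\tilde s+2\tilde\epsilon h'),\qquad X\tilde\epsilon=-\tilde\epsilon(1+\tilde s+2\tilde\epsilon h').
\end{equation}
This field is holomorphic at $z=0$. Lemma~\ref{lem:nf} applies with $\zeta=(\sqrt E,z)$ near $(1,0)$, and with $\chi=-2h'(z)$, which vanishes at $z=0$.

The point of the phase space is recovered from
\[ y=\frac{1+\tilde s}{E\tilde\epsilon},\qquad r=zy,\qquad w=\frac1z\sqrt{\frac E{1+\tilde s}}. \]
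So a first integral $I$ is meromorphic for $z\tilde\epsilon\neq0$. On $z=0$ we have $Xz=a\tilde\epsilon$, so $I$ extends to all $\tilde\epsilon\ne0$ by Remark~\ref{rem:ext}. By Lemma~\ref{lem:vanish}, it is a function of $E$ and $z_\infty$. The orbits with $z_\infty\neq0$ enter a chart at infinity, in which $\sigma_\infty=z_\infty^2$. Hence $I$ is asymptotic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The condition is sufficient by \eqref{integrals}. Conversely, suppose that $V$ is integrable, is not $a/r$, and belongs neither to (B) nor to (C). By Theorems~\ref{thm:local} and~\ref{thm:core}, the assumptions of Section~\ref{sec:noD} hold.

In setting (ii), Lemma~\ref{lem:odd} shows that continuation along a loop in the $z$-plane adds a constant to $U$. As $U$ has finitely many branches, this constant is zero, so $h$ is rational. By Remark~\ref{rem:ext}, $I$ extends to the omitted directions of $\cS^*$ where $U$ is holomorphic. We are thus in setting (i).

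By Lemma~\ref{lem:wall}, $h$ is a Laurent polynomial. Since $zh'$ has no zero in $\C^*$, we have $h=a+bz^m$ with $b\neq0$. The integer $m$ is odd by Lemma~\ref{lem:odd}, and we may assume $m=2j+1>0$.

Suppose $j\geq1$. If $a\neq0$, then $I$ is asymptotic by Lemma~\ref{lem:zero}, which is excluded. If $a=0$, then $V=bx^j/y^{j+1}$. By Remarks~\ref{rem:cover} and~\ref{rem:ext}, it is integrable on the cone $y\neq0$. This cone contains the Darboux points on the line $x=0$, and Theorem~\ref{thm:local} gives a contradiction. So $m=1$, and $V$ belongs to (A).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:S}]
The first integrals given for $a/r$, (B) and (C) are rational. By Theorem~\ref{thm:main}, we only have to exclude $h=a+bz$ with $ab\neq0$. Let $I$ be a first integral meromorphic on $\C^2\times\cS$. By Theorem~\ref{thm:core}, it is enough to show that $I$ is asymptotic.

Put $k=E^{-1/2}$. In the variables $\hat z=Ez$, $\tilde s$, $\hat\epsilon=E\tilde\epsilon$, the system \eqref{LC} is holomorphic at $k=0$. Lemma~\ref{lem:nf} applies with $\zeta=(k,\hat z)$ and $\chi=-2bk^2$. If $I$ is meromorphic in these variables near a point with $k=0$, $\hat z\ne0$, $\tilde s$ small and $\hat\epsilon\ne0$ small, then Lemma~\ref{lem:vanish} shows as above that $I$ is asymptotic.

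To find such a point, write $x=k^4\xi^2$, $y=\eta^2$, $r=k^2\xi\eta$, and let a prime denote $2kr\,d/dt$. Then $u=k\xi'/\eta$ and $w=\eta'/(k^3\xi)$, and the motion is given by
\[ \eta''=\eta+\frac{2bk^2}\eta,\qquad \xi''=\xi-\frac{2bk^2\xi}{\eta^2},\qquad \xi'\eta'=\xi\eta+2a+\frac{2bk^2\xi}\eta. \]
For $\eta\neq0$ and small $k$, the section $\eta'=0$ is transverse and has coordinates $(k,\eta,\xi')$. On it, $x,y,r,u$ are holomorphic up to $k=0$, and $w=0$. The hypersurface $w=0$ is not invariant, so it is not contained in the polar set of $I$. Hence $I$ is meromorphic on the section, including at $k=0$.

For $k=0$, an orbit leaving the section has $\eta=\eta_0\cosh t$. As $t\to+\infty$, we have $\tilde s=\eta^2/\eta'^2-1\to0$ and $\hat\epsilon=1/\eta'^2\to0$, while $\hat z=\xi/\eta$ has a finite limit, generically non-zero. Transport by the flow gives the required point.
\end{proof}

The classification is therefore complete for meromorphic and for algebraic potentials, and beyond the classical families there is no integrable case. Two related questions are not answered here. First, our argument uses the fact that $I$ is meromorphic for all momenta. It proves the non-integrability conjectured in \cite{Com}, but it does not show that the variational equations at a Darboux point detect this at some finite order. Second, for a potential defined only on a narrow cone without Darboux points, we have treated only first integrals which are rational in the momenta. Family (A) shows that transcendental ones do occur in this situation.

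\end{document}
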